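\documentclass[12pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage{pifont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bn}[1]{[\![#1]\!]}

\begin{document}

\title[Analytic families as common subspaces]{Analytic families of separable Banach spaces as families of common subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isometrically universal Banach space, Effros-Borel structure, Analytic set, Monotone basis, Schur property}
\subjclass[2020]{Primary 46B04, 54H05; Secondary 46B03, 46B15, 46B20}

\begin{abstract}
For every analytic family $\cC$ of separable Banach spaces with a non-zero member, we construct continuum many spaces with a monotone basis such that the common isometric subspaces of any two of them are exactly the subspaces of members of $\cC$. Hence $\cC$ has an isometrically universal space which omits any prescribed collection of fewer than continuum many spaces omitted by the members of $\cC$. This bound is optimal. The spaces can be chosen to inherit strict convexity, isomorphic non-universality, the Schur property, reflexivity or separability of the dual.
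\end{abstract}
\maketitle

\section{Introduction and main results}

A Banach space $E$ is \emph{isometrically (isomorphically) universal for a class $\cC$} if each member of $\cC$ has a linear isometric (isomorphic) embedding into $E$. If no class is mentioned, the class of all separable Banach spaces is meant. The scalars are real.

Descriptive set theory entered universality problems through the work of J.~Bourgain \cite{bourgain} and B.~Bossard \cite{bossard}. The amalgamation theory of S.~A.~Argyros and P.~Dodos \cite{ad} then produced small isomorphically universal spaces for analytic sets of small spaces with a basis. The need for a basis was removed by P.~Dodos and V.~Ferenczi \cite{df} for reflexive spaces and spaces with a separable dual, and by P.~Dodos \cite{dodos} for spaces which are not isomorphically universal.

An isometric theory, requested by G.~Godefroy \cite{godefroy}, was developed by O.~Kurka \cite{kurka1,kurka2,kurka3}. The result closest to ours is \cite[Theorem~1.1]{kurka3}: if no member of an analytic set $\cC$ contains $H=C(2^{\N})$ isometrically, then some space with a monotone basis is isometrically universal for $\cC$ and does not contain $H$ isometrically. As remarked there, the proof also covers spaces such as $H=c_0$ and $H=\ell_1$, whose unit spheres contain sufficiently many line segments. It does not apply when $H$ is strictly convex or finite-dimensional.

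We show that no assumption on $H$ is needed. In fact, the universal space can be chosen from a family which does not depend on $H$.

\begin{theorem} \label{main}
Let $\cC$ be an analytic set of separable Banach spaces with a non-zero member. Then there are mutually isomorphic Banach spaces $E_r$, $r\in[0,1]$, each with a monotone basis, such that the following assertions are equivalent for all $r\neq r'$ and every Banach space $H$:

{\rm (a)} $H$ embeds isometrically into both $E_r$ and $E_{r'}$.

{\rm (b)} $H$ embeds isometrically into a member of $\cC$.

\noindent In particular, every $E_r$ is isometrically universal for $\cC$. If all members of $\cC$ are strictly convex, then so is every $E_r$.
\end{theorem}

A space which fails (b) embeds isometrically into at most one $E_r$. This gives the following corollary, which for $\mathcal{H}=\{C(2^{\N})\}$ is Kurka's theorem.

\begin{corollary} \label{omit}
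Let $\cC$ be as above and let $\mathcal{H}$ be a family of fewer than continuum many Banach spaces, none of which embeds isometrically into a member of $\cC$. Then there is a space with a monotone basis which is isometrically universal for $\cC$ and contains no member of $\mathcal{H}$ isometrically.
\end{corollary}

Both statements are sharp. Already for $\cC=\{\ell_1^2,\ell_2^2\}$, one space cannot replace the pair $E_r,E_{r'}$, and the corollary fails for a family $\mathcal{H}$ of cardinality continuum (see Section~\ref{sec:proofs}). Analyticity is also necessary in the following sense.

\begin{corollary} \label{char}
Let $\mathcal{P}$ be a class of separable Banach spaces which contains $\R$ and all isometric copies of subspaces of its members. Then $\mathcal{P}$ is analytic if and only if there are two separable Banach spaces such that $\mathcal{P}$ consists of the spaces which embed isometrically into both of them.
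\end{corollary}

The space constructed in \cite{kurka3} is always isomorphically universal. Our construction controls the isomorphic structure as well.

\begin{theorem} \label{iso}
The spaces $E_r$ in Theorem~\ref{main} can be chosen with the following additional properties:

{\rm (1)} If no member of $\cC$ is isomorphically universal, then $E_r$ is not isomorphically universal.

{\rm (2)} If all members of $\cC$ have the Schur property, then so does $E_r$.

{\rm (3)} Every infinite-dimensional closed subspace of $E_r$ contains an isomorphic copy of $\ell_1$ or of an infinite-dimensional subspace of a member of $\cC$.
\end{theorem}

Part (1) strengthens the main theorem of \cite{dodos} by making the embeddings isometric. Whether Schur spaces with a basis can be amalgamated was left open in \cite[remark~(V)]{kurka1}. Part (2) provides an isometric amalgamation with no assumption of a basis, although we do not claim that the copies are complemented, as was also asked there.

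\begin{theorem} \label{refl}
If all members of $\cC$ have a separable dual (are reflexive), then the spaces $E_r$ in Theorem~\ref{main} can be chosen with a shrinking monotone basis (reflexive).
\end{theorem}

Separable uniformly convex spaces form a Borel set \cite[Corollary~5]{df}. So the reflexive universal space of \cite{kurka2} and the strictly convex universal space of \cite{kurka3} can be replaced by a single space.

\begin{corollary}
Some reflexive strictly convex space with a monotone basis is isometrically universal for all separable uniformly convex spaces.
\end{corollary}

The proof has two independent parts. In Section~\ref{sec:first}, we insert a family of norms between two given norms. Outside the set where the given norms agree, the new norms can be told apart by the jumps of their derivatives along any line. In Sections \ref{sec:second} and \ref{sec:third}, we construct two norms which agree exactly on a union of copies of the members of $\cC$.

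Several ideas come from earlier work. Lemma~\ref{slack}, and the device of combining two norms with a strictly convex one through a convex function of three variables, are taken from \cite{kurka3}. For tree spaces in universality problems, see \cite{bossard,ad,godkal,kurka1}. Embedding a space into a space with a basis so that the quotient has the Schur property is the strategy of \cite{dodos}. There it rests on the Bourgain-Pisier construction \cite{bp}, which we replace by an explicit formula. The refinement of a finite-dimensional decomposition to a basis follows A.~Pe\l czy\'nski \cite{pel71}.

\section{Preliminaries}

If a space has a (Schauder) basis with partial sum operators $R_k$, we call a seminorm $p$ \emph{monotone} if $p(R_kw)\le p(w)$ for all $k$ and $w$. The basis is \emph{monotone} if the norm is.

The set $\mathcal{SE}$ of closed subspaces of $C([0,1])$ carries the Effros-Borel structure, generated by the sets $\{X: X\cap U\ne\emptyset\}$ with $U$ open. Analytic sets of separable Banach spaces are analytic subsets of this standard Borel space. We fix Borel mappings $d_n:\mathcal{SE}\to C([0,1])$ such that $d_1(X),d_2(X),\dots$ is a dense sequence in $X$ for each $X$. For these facts and the basic properties of analytic sets, see \cite{kechris}.

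Let $T$ be the set of non-empty finite sequences of natural numbers, ordered by extension $\subset$, and let $|t|$ be the length of $t$. A \emph{branch} $\sigma\in\N^{\N}$ is identified with the set $\{\sigma|m: m\ge1\}$ of its initial segments. A \emph{segment} is a set $\{\sigma|m: k\le m\le n\}$. A \emph{subtree} is a subset of $T$ closed under taking non-empty initial segments. We put $T_s=\{t\in T: s\subset t\}$ and
$$ \partial\sigma=\{s\in T\setminus\sigma: \text{all proper initial segments of $s$ are initial segments of $\sigma$}\}. $$
The sets $T_s$, $s\in\partial\sigma$, form a partition of $T\setminus\sigma$. For a family $z=(z_t)_{t\in T}$ and $S\subset T$, we obtain $P_Sz$ by replacing the entries outside $S$ with zeros. We fix an enumeration of $T$ in which every node comes after its proper initial segments.

\begin{lemma}[cf. {\cite[Claim~4.6]{kurka3}}] \label{slack}
Let $W$ have a monotone basis. Then $V=\ell_2(W)$ has a normalized monotone basis $h_1,h_2,\dots$, with partial sum operators $Q_0=0,Q_1,\dots$, and a subspace $V_0$ isometric to $W$ such that
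\begin{equation} \label{eqslack}
\|Q_mx\|\le(1-2^{-m-1})\|x\|,\quad x\in V_0,\ m\ge0.
\end{equation}
If the basis of $W$ is shrinking, then so is the basis of $V$.
\end{lemma}

\begin{proof}
Merge the normalized bases of the summands, preserving the order in each of them, so that the first $m$ vectors come from the first $m$ summands. This basis is monotone, and it is shrinking if the basis of $W$ is. For $x\in V_0=\{(2^{-k/2}w)_{k\ge1}:w\in W\}$, we have $\|Q_mx\|^2\le(1-2^{-m})\|x\|^2$.
\end{proof}

\begin{lemma} \label{param}
Let $\cC\neq\emptyset$ be analytic, let $V$ be separable and let a closed subspace $V_0\subset V$ be isometrically universal for $\cC$. Then there are closed subspaces $X_\sigma\subset V_0$, $\sigma\in\N^{\N}$, which are up to isometry precisely the members of $\cC$, such that $\sigma\mapsto\dist(v,X_\sigma)$ is upper semicontinuous for each $v\in V$. If $V^*$ is separable, we can also make $\sigma\mapsto\|f|_{X_\sigma}\|$ continuous for each $f\in V^*$.
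\end{lemma}

\begin{proof}
Consider the sequences $(x_n)\in V_0^{\N}$ for which there is $Y\in\cC$ with
\begin{equation} \label{eqiso}
\Big\|\sum_{n\le m}\gamma_nx_n\Big\|=\Big\|\sum_{n\le m}\gamma_nd_n(Y)\Big\|,\quad m\in\N,\ \gamma_1,\dots,\gamma_m\in\mathbb{Q}.
\end{equation}
The closure $X$ of such a sequence is a subspace isometric to $Y$, and each $Y\in\cC$ occurs. These sequences form a non-empty analytic set, which is therefore the range of a continuous mapping $\sigma\mapsto(x_n(\sigma))$ on $\N^{\N}$. The function $\dist(v,X_\sigma)=\inf_n\|v-x_n(\sigma)\|$ is upper semicontinuous.

If $f_1,f_2,\dots$ is dense in $V^*$, we parameterize instead the analytic set of the pairs $\big((x_n),(\|f_j|_X\|)_j\big)$, noting that $\|f_j|_X\|$ is a Borel function of $(x_n)$. Continuity for a general $f$ follows by uniform approximation.
\end{proof}

Following \cite{pel62}, a bounded subset $K$ of a Banach space is called a \emph{$V^*$-set} if every operator into $\ell_1$ maps $K$ onto a relatively compact set. Images of $V^*$-sets under operators are $V^*$-sets.

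\begin{lemma} \label{tails}
Let $K\subset E$ be a $V^*$-set, let $\Psi$ be an operator from $E$ into an $\ell_1$-sum of Banach spaces indexed by a countable set $\Lambda$, and let $\varepsilon>0$. Then there is a finite $\Lambda_0\subset\Lambda$ such that $\sum_{i\notin\Lambda_0}\|(\Psi w)_i\|\le\varepsilon$ for all $w\in K$.
\end{lemma}

\begin{proof}
Otherwise there are disjoint finite sets $\Lambda_k$ and $w_k\in K$ with $\sum_{i\in\Lambda_k}\|(\Psi w_k)_i\|>\varepsilon$. For $i\in\Lambda_k$, take a norm-one functional $f_i$ norming $(\Psi w_k)_i$. The operator $w\mapsto\big(\sum_{i\in\Lambda_k}f_i((\Psi w)_i)\big)_k$ into $\ell_1$ maps $w_k$ to a vector whose $k$-th coordinate exceeds $\varepsilon$. This contradicts relative compactness.
\end{proof}

Recall that $\ell_1$-sums of finite-dimensional spaces have the Schur property. Every operator from $Y$ into $\ell_1$ is compact if $Y$ does not contain $\ell_1$ (by Rosenthal's theorem), and also if $Y=C([0,1])$ (such an operator is weakly compact by \cite{pel62}). We will also use the following three-space theorem.

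\begin{theorem}[Lindenstrauss, Pe\l czy\'nski {\cite[Theorem~2.1]{lp}}] \label{three}
Let $X$ be a closed subspace of $Z$. If $Z$ contains an isomorphic copy of $C([0,1])$, then so does $X$ or $Z/X$.
\end{theorem}

\section{First lemma} \label{sec:first}

\begin{lemma} \label{lemma1}
Let $E$ be a Banach space with a basis, let $a\le b$ be equivalent monotone norms on $E$ and let $M=\{w:a(w)=b(w)\}$. Then there are monotone norms $N_r$, $r\in[0,1]$, on $E$ such that:

{\rm (i)} $a\le N_r\le b$,

{\rm (ii)} every non-degenerate line segment on which $N_r$ is constant lies in $M$,

{\rm (iii)} if $r>r'$, $x,x'\in E\setminus M$, $y,y'\in E$ and $x,y$ are linearly independent, then $N_r(x+\lambda y)\ne N_{r'}(x'+\lambda y')$ for some $\lambda\in\R$.
\end{lemma}

Denote the basis by $(e_k)$ and its partial sum operators by $R_k$. For $\alpha,\beta,\gamma\ge0$, let
$$ \Phi(\alpha,\beta,\gamma)=\int_0^1\max\{\alpha,(1-\theta)\beta+\theta\gamma\}\,d\theta. $$
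This function is continuous, convex, positively homogeneous and non-decreasing in each variable. Moreover,
\begin{equation} \label{eqphi}
\Phi(\alpha,\beta,\gamma)=\alpha+\frac{(\beta-\alpha)^2}{2(\beta-\gamma)}\in[\alpha,\beta]\quad\text{if }\gamma<\alpha\le\beta.
\end{equation}
In particular, $\Phi$ is smooth and $\partial\Phi/\partial\gamma>0$ on the set $0<\gamma<\alpha<\beta$.

\begin{claim} \label{segm}
Let $p,q,g$ be norms on a vector space such that $2g\le p\le q$ and $g$ is strictly convex. Then $N=\Phi(p,q,g)$ is a norm, $p\le N\le q$, and $p=q$ on every non-degenerate line segment on which $N$ is constant.
\end{claim}

\begin{proof}
The first two assertions follow from the properties of $\Phi$. Let $N$ be constant on $[x,y]$, $x\ne y$, and let $w$ be the midpoint. Neither endpoint is a non-negative multiple of the other, so $g(w)<\bar g:=\frac12(g(x)+g(y))$. If $p(w)<q(w)$, then
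$$ N(w)<\Phi(p(w),q(w),\bar g)\le\tfrac12(N(x)+N(y)), $$
a contradiction. Thus $p(w)=q(w)$, and the same argument applies to all subsegments.
\end{proof}

\begin{claim} \label{smooth}
Let $p\le q$ be equivalent monotone norms on $E$. Then there is a monotone norm $u$ with $p\le u\le q$ which is G\^ateaux differentiable at every $w$ with $p(w)<q(w)$.
\end{claim}

\begin{proof}
The formula $g(f)=\frac12\big(\sum_k2^{-k}f(e_k)^2/q(e_k)^2\big)^{1/2}$ defines a strictly convex, $w^*$-lower semicontinuous norm on $E^*$. It satisfies $2g\le q^*\le p^*$ and $g(R_k^*f)\le g(f)$. Hence $\Phi(q^*,p^*,g)$ is a $w^*$-lower semicontinuous norm between $q^*$ and $p^*$ for which the operators $R_k^*$ are contractions. It is therefore the dual $u^*$ of a monotone norm $u$ with $p\le u\le q$.

Suppose that $u(w)=1$ and $u$ is not G\^ateaux differentiable at $w$. Then the functionals norming $w$ contain a non-degenerate segment. By Claim~\ref{segm}, there is $f$ with $f(w)=u^*(f)=p^*(f)=q^*(f)=1$, and so $p(w)\ge1$.

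Let $\varphi\in E^*$. As $\lambda\to0^+$, we have $(p^*-q^*)(f+\lambda\varphi)=O(\lambda)$, and \eqref{eqphi} gives
$$ 1+\lambda\varphi(w)\le u^*(f+\lambda\varphi)=q^*(f+\lambda\varphi)+O(\lambda^2)\le1+\lambda q^*(\varphi)+O(\lambda^2). $$
Thus $\varphi(w)\le q^*(\varphi)$ for all $\varphi$, which means that $q(w)\le1\le p(w)$.
\end{proof}

Apply Claim~\ref{smooth} to the pairs $a\le\frac13(2a+b)$ and $\frac13(a+2b)\le b$. We get monotone norms $u,v$ with $a\le u\le v\le b$ such that, outside $M$, both are G\^ateaux differentiable and $u<v$.

Rescale the basis so that the coordinates $w(k)$ of each $w$ satisfy $|w(k)|\le a(w)$. Let $(\vartheta_n,i_n,j_n)$, $n\in\N$, enumerate the triples with $\vartheta\in\mathbb{Q}\cap(0,1)$, $i,j\in\N$ and $i\ne j$. Define
$$ k_n(w)=\frac1{(n!)^2}\sum_{l=-n!}^{n!}\Big|w(i_n)-\frac{l}{n!}w(j_n)\Big|,\qquad \kappa_r=\sum_{n:\,\vartheta_n<r}k_n, $$
and $h(w)=\big(\sum_k2^{-k}w(k)^2\big)^{1/2}$. The seminorms $k_n$ and $h$ are invariant under changes of signs of the coordinates, and hence monotone. Also, $k_n\le6a/n!$, $\kappa_r\le11a$ and $h\le a$. We put
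$$ N_r=\Phi\Big(u,v,\frac{h+\kappa_r}{24}\Big). $$
By Claim~\ref{segm}, this is a monotone norm satisfying (i) and (ii).

\begin{claim}
Property {\rm (iii)} holds.
\end{claim}

\begin{proof}
Assume that $N_r(x+\lambda y)=N_{r'}(x'+\lambda y')$ for all $\lambda$. Put $w_\lambda=x+\lambda y$ and $w'_\lambda=x'+\lambda y'$, and choose a non-degenerate compact interval $I$ on which $w_\lambda,w'_\lambda\notin M$. By the \emph{jump} of a convex function at a point we mean its right derivative minus its left derivative. Let $J(\lambda)$ and $J'(\lambda)$ be the jumps of $\kappa_r(w_\lambda)$ and $\kappa_{r'}(w'_\lambda)$.

The norms $u,v,h$ are G\^ateaux differentiable outside $M$. By the chain rule for one-sided derivatives, the jump of $N_r(w_\lambda)$ on $I$ is $J(\lambda)$ times a positive continuous function, namely $\frac1{24}\partial\Phi/\partial\gamma$ evaluated at the corresponding point. The same holds for $N_{r'}(w'_\lambda)$ and $J'$. Hence $J'\ge c_0J$ on $I$ for some $c_0>0$.

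Choose $i\ne j$ with $\Delta=x(j)y(i)-x(i)y(j)\ne0$. After shrinking $I$ and possibly interchanging $i$ and $j$, we have $|w_\lambda(i)|<|w_\lambda(j)|$ on $I$. The function $\theta(\lambda)=w_\lambda(i)/w_\lambda(j)$ maps $I$ injectively onto a non-degenerate subinterval of $(-1,1)$, and
$$ |y(i)-\theta(\lambda)y(j)|=|\Delta|/|w_\lambda(j)| $$
is bounded away from zero on $I$.

There are infinitely many $n$ with $(i_n,j_n)=(i,j)$ and $r'<\vartheta_n<r$. Let $n$ tend to infinity through these values. For a constant $c_1>0$, at least $c_1n!$ points $\lambda\in I$ satisfy $n!\,\theta(\lambda)\in\mathbb{Z}$. At each of them, the jump of $k_n(w_\lambda)$ is at least $2(n!)^{-2}|y(i)-\theta(\lambda)y(j)|$. Since jumps of convex functions are non-negative, there is a constant $c_2>0$ such that
\begin{equation} \label{eqjump}
J'(\lambda)\ge c_2(n!)^{-2}\quad\text{for at least $c_1n!$ points $\lambda$.}
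\end{equation}

However, $k_n$ is not a summand of $\kappa_{r'}$. The summands $k_m(w'_\lambda)$ with $m<n$ are differentiable outside a set of at most $\sum_{m<n}(2m!+1)=o(n!)$ points. The summands with $m>n$ add up to a convex function with Lipschitz constant at most $6a(y')\sum_{m>n}1/m!$, so the sum of all its jumps is $o(1/n!)$. By \eqref{eqjump}, this sum is at least $(c_1c_2-o(1))/n!$, a contradiction.
\end{proof}

\section{Second lemma} \label{sec:second}

\begin{lemma} \label{lemma2}
Let $\cC\ne\emptyset$ be an analytic set of separable Banach spaces. Then there are a Banach space $E$ with a basis, equivalent monotone norms $a\le b$ on $E$ and closed subspaces $Y_\sigma\subset E$, $\sigma\in\N^{\N}$, such that:

{\rm (I)} the spaces $(Y_\sigma,a)$ are up to isometry precisely the members of $\cC$,

{\rm (II)} the set $M=\{w:a(w)=b(w)\}$ equals $\bigcup_\sigma Y_\sigma$, and every convex subset of $M$ lies in a single $Y_\sigma$.

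\noindent Moreover, there are bounded projections $P_\sigma$ on $E$ with $Y_\sigma\subset P_\sigma E$ such that:

{\rm (III)} $P_\sigma E/Y_\sigma$ has the Schur property,

{\rm (IV)} for every $V^*$-set $K\subset E$ and $\varepsilon>0$, there are $\sigma_1,\dots,\sigma_n$ with $\|w\|\le\varepsilon+\sum_{i=1}^n\|P_{\sigma_i}w\|$ for all $w\in K$.
\end{lemma}

We divide the proof into four parts.

\ding{182}
We first construct a space $F$ with a finite-dimensional decomposition indexed by $T$. Take $V,V_0,Q_m$ from Lemma~\ref{slack} for $W=C([0,1])$, and $X_\sigma\subset V_0$ from Lemma~\ref{param}. For $t\in T$, define a norm on $V$ by
$$ \rho_t(v)=\sup_{\tau\supset t}\dist(v,X_\tau)+2^{-|t|}\|v\|. $$
Then $\rho_t(v)\le2\|v\|$. By upper semicontinuity, $\rho_{\sigma|m}(v)$ decreases to $\dist(v,X_\sigma)$ as $m\to\infty$.

Let $F_{00}$ consist of the finitely supported families $z=(z_t)_{t\in T}$ with $z_t\in Q_{|t|}V$. For a branch $\sigma$, put
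$$ c_\sigma z=\sum_m(Q_m-Q_{m-1})z_{\sigma|m},\qquad g_{\sigma,m}z=z_{\sigma|m}-Q_mz_{\sigma|m+1}, $$
$$ \gamma_\sigma(z)=\sum_m\rho_{\sigma|m}(g_{\sigma,m}z),\qquad \nu_\sigma(z)=\|c_\sigma z\|+\gamma_\sigma(z). $$
Rearranging the sums gives
\begin{equation} \label{eqtel}
z_{\sigma|n}=Q_nc_\sigma z-\sum_{m<n}g_{\sigma,m}z.
\end{equation}
For large $n$, this reads $c_\sigma z=\sum_mg_{\sigma,m}z$, whence
\begin{equation} \label{eqdist}
\dist(c_\sigma z,X_\sigma)\le\gamma_\sigma(z).
\end{equation}
It also follows from \eqref{eqtel} that $\rho_{\sigma|n}(z_{\sigma|n})\le2\|c_\sigma z\|+\gamma_\sigma(z)$. So, for $I=\{\sigma|1,\dots,\sigma|n\}$,
$$ \nu_\sigma(P_Iz)=\|Q_nc_\sigma z\|+\sum_{m<n}\rho_{\sigma|m}(g_{\sigma,m}z)+\rho_{\sigma|n}(z_{\sigma|n})\le3\nu_\sigma(z). $$
Therefore $\nu_\sigma(P_Iz)\le6\nu_\sigma(z)$ for every segment $I\subset\sigma$. Note that $\nu_\sigma(P_Iz)$ is the same for all branches $\sigma\supset I$. We define
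$$ |z|_0=\sup\{\nu_\sigma(P_Iz):\sigma\in\N^{\N},\ I\subset\sigma\text{ a segment}\}, $$
$$ |z|_{d+1}=\sup_\sigma\sum_{s\in\partial\sigma}|P_{T_s}z|_d,\qquad\|z\|_F=\sum_{d=0}^\infty2^{-d-1}|z|_d. $$
Call $S\subset T$ \emph{convex} if its intersection with each segment is a segment or empty. Subtrees, their complements, singletons, the sets $T_s$ and intersections of such sets are convex.

\begin{claim} \label{basic}
Let $z\in F_{00}$ and $d\ge0$.

{\rm (1)} $|P_Sz|_d\le|z|_d$ for every convex $S$.

{\rm (2)} $\nu_\sigma(z)\le|z|_0\le|z|_1\le\dots$ for every $\sigma$.

{\rm (3)} If $z$ is supported by $\sigma$, then $|z|_d\le6\nu_\sigma(z)$.
\end{claim}

\begin{proof}
(1) This is clear for $d=0$ and follows by induction in general.

(2) For the first inequality, take a long initial segment of $\sigma$. To get $|z|_d\le|z|_{d+1}$, choose a branch disjoint from the support of $z$ and use the triangle inequality.

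(3) For a segment $I\subset\tau$, we have $\nu_\tau(P_Iz)=\nu_\sigma(P_{I\cap\sigma}z)\le6\nu_\sigma(z)$. This settles $d=0$. For each $\tau$, at most one $T_s$ with $s\in\partial\tau$ meets $\sigma$, so $|z|_{d+1}\le|z|_d$ by (1).
\end{proof}

By (3) and the triangle inequality, $\|\cdot\|_F$ is finite. It is a norm, since $|z|_0\ge\rho_t(z_t)$ for each $t$. Let $F$ be the completion of $F_{00}$. By (1), the projections onto initial parts of our enumeration of $T$ converge pointwise to the identity, so we regard elements of $F$ as families $(z_t)$. The operators and seminorms above extend to $F$ by continuity. Their defining formulas, \eqref{eqdist} and Claim~\ref{basic} remain valid.

\begin{claim} \label{embed}
For $x\in X_\sigma$, the family $J_\sigma x$ equal to $Q_mx$ at $\sigma|m$ and to $0$ outside $\sigma$ belongs to $F$. We have $c_\sigma J_\sigma x=x$, $\gamma_\sigma(J_\sigma x)=0$ and $\|x\|\le\|J_\sigma x\|_F\le6\|x\|$. If $z\in F$ is supported by $\sigma$, then
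$$ \dist(z,J_\sigma X_\sigma)\le12\gamma_\sigma(z). $$
\end{claim}

\begin{proof}
For $I=\{\sigma|m:k<m\le n\}$, where $1\le k<n$, we have
$$ \nu_\sigma(P_IJ_\sigma x)=\|Q_nx-Q_kx\|+\rho_{\sigma|k}(Q_kx)+\rho_{\sigma|n}(Q_nx). $$
Since $\rho_{\sigma|m}(Q_mx)\le\rho_{\sigma|m}(x)+2\|x-Q_mx\|\to0$, the truncations of $J_\sigma x$ form a Cauchy sequence in $F$. The two identities follow from the definitions, and the estimates of $\|J_\sigma x\|_F$ from Claim~\ref{basic}. Finally, $\|z-J_\sigma x\|_F\le6(\|c_\sigma z-x\|+\gamma_\sigma(z))$ for all $x\in X_\sigma$, and \eqref{eqdist} applies.
\end{proof}

\ding{183}
Next, we enlarge $F$ to a space with a basis. Fix $t\in T$ and put $n=|t|$. For $v\in Q_nV$, let $|v|_t$ be the $F$-norm of the family equal to $v$ at $t$ and to $0$ elsewhere. Choose $L=L_t\in\N$ such that $|Q_iv|_t\le L|v|_t$ for all $v\in Q_nV$ and $i\le n$.

Let $B_t=(Q_nV)^L$, with the basis which lists $h_1,\dots,h_n$ in the first factor, then in the second one, and so on. Let $\pi_{t,p}$, $0\le p\le Ln$, be its partial sum operators. Let $A_t:B_t\to Q_nV$ be the arithmetic mean and let $D_tv=(v,\dots,v)$. For $0\le j<L$ and $0\le i\le n$,
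\begin{equation} \label{eqmean}
A_t\pi_{t,jn+i}D_tv=\frac jL\,v+\frac1L\,Q_iv.
\end{equation}
The formula $\bn{y}_t=\max_p|A_t\pi_{t,p}y|_t$ defines a monotone norm on $B_t$ with $|A_ty|_t\le\bn y_t$ and $\bn{D_tv}_t\le2|v|_t$.

For a family $w=(w_t)$ with $w_t\in B_t$, put $Aw=(A_tw_t)$, and similarly $Dz=(D_tz_t)$. Let $E$ be the completion of the space of such families with finite support under the norm
$$ \|w\|=\|Aw\|_F+\sum_t\bn{w_t-D_tA_tw_t}_t. $$
Thus $E$ is the $\ell_1$-sum of $DF$, an isometric copy of $F$, and of the finite-dimensional spaces $\ker A_t$. The projections $P_S$ with $S$ convex are contractions on $E$. We have $\bn{w_t}_t\le2\|w\|$, and a family supported by $\{t\}$ has norm at most $4\bn{w_t}_t$.

List the bases of the spaces $B_t$ one after another, following the enumeration of $T$. Each partial sum $R_kw$ consists of $P_Sw$ for a finite subtree $S$ and of one further entry $\pi_{t,p}w_t$. Hence $\|R_k\|\le9$, and we have obtained a basis of $E$. We set
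$$ Y_\sigma=DJ_\sigma X_\sigma. $$

The projections in Lemma~\ref{lemma2} are the operators $P_\sigma$ associated with the branches. On $P_\sigma E$, consider the operator
$$ \Gamma w=\big((g_{\sigma,m}Aw)_m,\,(w_t-D_tA_tw_t)_{t\in\sigma}\big) $$
into the $\ell_1$-sum of the spaces $(Q_mV,\rho_{\sigma|m})$ and $(B_t,\bn\cdot_t)$. It is bounded and vanishes on $Y_\sigma$, and $\dist(w,Y_\sigma)\le12\|\Gamma w\|$ by Claim~\ref{embed}. So $P_\sigma E/Y_\sigma$ embeds into an $\ell_1$-sum of finite-dimensional spaces, which proves (III).

\ding{184}
We now define the norms $a$ and $b$. Let $\delta_\sigma(w)$ be the supremum of the numbers
\begin{align}
&2^{-l}\rho_{\sigma|l}(g_{\sigma,l}Aw), && l\in\N, \label{d1}\\
&2^{-l}\bn{w_t-D_tA_tw_t}_t, && t\in T,\ l=|t|, \label{d2}\\
&2^{-l}\bn{w_t}_t, && t\in T\setminus\sigma,\ l=|t|. \label{d3}
\end{align}
We call $l$ the \emph{level} of such a number. A number of level $l$ is at most $2^{1-l}\|w\|$. Put $\mu(w)=\frac1{54}\sup_k\|R_kw\|$ and
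\begin{align*}
a(w)&=\max\Big\{\tfrac12\mu(w),\ \sup_{\sigma,k}\|c_\sigma AR_kw\|\Big\},\\
b(w)&=\max\Big\{\mu(w),\ \sup_{\sigma,k}\big(\|c_\sigma AR_kw\|+\tfrac1{432}\delta_\sigma(R_kw)\big)\Big\}.
\end{align*}
These are equivalent monotone norms on $E$, and $a\le b$.

\begin{claim} \label{onM}
If $x\in X_\tau$ and $w=DJ_\tau x$, then $a(w)=b(w)=\|x\|$.
\end{claim}

\begin{proof}
We have $a(w)\ge\|c_\tau Aw\|=\|x\|$. Also, $\|R_kw\|\le54\|x\|$ for all $k$, and so $\mu(w)\le\|x\|$.

Fix $\sigma$ and $k$. There is $n\ge1$ such that $R_kw$ agrees with $w$ at $\tau|l$ for $l<n$, equals some $\pi_{\tau|n,p}D_{\tau|n}Q_nx$ at $\tau|n$, and vanishes elsewhere. Let $m\in\{0,\dots,n\}$ be the largest number with $\sigma|m=\tau|m$.

If $m<n$, then $c_\sigma AR_kw=Q_mx$. If $m=n$, then \eqref{eqmean} shows that $c_\sigma AR_kw$ is a convex combination of $Q_{m-1}x$ and $Q_mx$. In both cases, \eqref{eqslack} gives
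$$ \|c_\sigma AR_kw\|\le(1-2^{-m-1})\|x\|. $$
For the vector $R_kw$, the numbers \eqref{d1} vanish when $l<m-1$, the numbers \eqref{d2} when $l\ne n$, and the numbers \eqref{d3} when $l\le m$. Therefore
$$ \delta_\sigma(R_kw)\le2^{2-m}\cdot54\|x\|=432\cdot2^{-m-1}\|x\|. $$
It follows that $b(w)\le\|x\|$.
\end{proof}

\begin{claim} \label{offM}
If $w\notin\bigcup_\sigma Y_\sigma$, then $a(w)<b(w)$.
\end{claim}

\begin{proof}
Let $\delta=\inf_\sigma\delta_\sigma$, which is a Lipschitz function. We show first that $\delta(w)>0$. Suppose that $\delta_{\sigma_j}(w)\to0$. Then $w=DAw$ by \eqref{d2}. By \eqref{d3}, each node of the support of $w$ belongs to $\sigma_j$ for all large $j$, so the support is a non-empty chain. If it had a last node $s$, then $g_{\sigma_j,|s|}Aw=A_sw_s\ne0$ for large $j$, which is excluded by \eqref{d1}. So the support is an infinite subset of a branch $\sigma$, and $\sigma_j\to\sigma$. Now \eqref{d1} yields $\gamma_\sigma(Aw)=0$, and $w\in Y_\sigma$ by Claim~\ref{embed}. This is a contradiction.

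Non-zero elements of $\bigcup_\sigma Y_\sigma$ have infinite support. Hence the same argument gives $\delta(R_kw)>0$ whenever $R_kw\ne0$. Since $\delta(R_kw)\to\delta(w)$, these numbers are bounded below by some $\theta>0$. Put $\alpha=\sup_{\sigma,k}\|c_\sigma AR_kw\|$. If $\alpha>0$, then $b(w)\ge\alpha+\theta/432$, so $b(w)>\alpha$ in any case. Also, $b(w)>\frac12\mu(w)$.
\end{proof}

These two claims prove (I) and the first half of (II). If $w\in Y_\sigma$ and $w'\in Y_\tau$ are non-zero and $\sigma\ne\tau$, then the support of $\frac12(w+w')$ contains two incomparable nodes, so this midpoint is not in $M$. This proves the second half of (II).

\ding{185}
It remains to prove (IV).

\begin{claim} \label{conc}
Let $K\subset F$ be a $V^*$-set, $d\ge0$ and $\varepsilon>0$. Then there is a finite union of branches $S$ such that $|P_{T\setminus S}z|_d\le\varepsilon$ for all $z\in K$.
\end{claim}

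\begin{proof}
By Claim~\ref{basic}(1), the conclusion is preserved when $S$ is enlarged, and
$$ \Omega=\Big\{t\in T:\sup_{z\in K}|P_{T_t}z|_d>\varepsilon/2\Big\} $$
is a subtree. For each $\sigma$, the mapping $z\mapsto(P_{T_s}z)_{s\in\partial\sigma}$ is an operator from $F$ into an $\ell_1$-sum of copies of the completion of $(F,|\cdot|_d)$. By Lemma~\ref{tails}, the set $\Omega\cap\partial\sigma$ is finite. In particular, every finite sequence has only finitely many immediate successors in $\Omega$.

We check that finitely many branches cover $\Omega$. Otherwise, we can recursively choose a branch $\sigma$ such that no $\Omega\cap T_{\sigma|m}$ is covered by finitely many branches. But $\Omega\cap T_{\sigma|m}\subset\sigma$ for large $m$, because $\Omega\cap\partial\sigma$ is finite. So let $\Omega\subset S_0=\sigma_1\cup\dots\cup\sigma_n$, where $n\geq1$.

We proceed by induction on $d$. For $d=0$, take $S=S_0$, since a segment disjoint from $S_0$ lies in some $T_t$ with $t\notin\Omega$.

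Let $d\ge1$. Lemma~\ref{tails} provides a number $k$ and sets $\Lambda_i\subset\partial\sigma_i$ with at most $k$ elements such that
$$ \sum_{s\in\partial\sigma_i\setminus\Lambda_i}|P_{T_s}z|_{d-1}\le\frac\varepsilon4,\quad z\in K,\ i\le n. $$
By the induction hypothesis, there is $S\supset S_0$ such that $z'=P_{T\setminus S}z$ satisfies $|z'|_{d-1}\le\varepsilon/(4k+4)$ for all $z\in K$. Then
\begin{equation} \label{eqcomb}
|z'|_{d-1}+\sum_{s\in\partial\sigma_i}|P_{T_s}z'|_{d-1}\le\frac\varepsilon2,\quad i\le n.
\end{equation}
We have to show that $\sum_{s\in\partial\tau}|P_{T_s}z'|_{d-1}\le\varepsilon$ for every branch $\tau$. This is clear if $\tau$ is one of the $\sigma_i$. Otherwise, let $t$ be the first node of $\tau$ outside $S_0$, and choose $i$ with $t\in\partial\sigma_i$. The nodes of $\partial\tau\cap T_t$ contribute at most $|P_{T_t}z'|_d\le\varepsilon/2$, as $t\notin\Omega$. All other nodes of $\partial\tau$ belong to $\partial\sigma_i$, except for the single node $\sigma_i\big||t|$. By \eqref{eqcomb}, they contribute at most $\varepsilon/2$.
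\end{proof}

Let $K\subset E$ be a $V^*$-set and $\varepsilon>0$. Lemma~\ref{tails} gives $d_0$ and a finite $\Lambda\subset T$ such that
$$ \sum_{d>d_0}2^{-d-1}|Aw|_d\le\frac\varepsilon3,\qquad\sum_{t\notin\Lambda}\bn{w_t-D_tA_tw_t}_t\le\frac\varepsilon3,\quad w\in K. $$
Apply Claim~\ref{conc} to $AK$, $d_0$ and $\varepsilon/3$, and enlarge the resulting set $S=\sigma_1\cup\dots\cup\sigma_n$ so that it contains $\Lambda$. By Claim~\ref{basic}(1) and (2), we get $\|P_{T\setminus S}w\|\le\varepsilon$ for $w\in K$. The sets $\sigma_i\setminus\bigcup_{j<i}\sigma_j$ are convex and partition $S$, so $\|P_Sw\|\le\sum_i\|P_{\sigma_i}w\|$. This proves (IV) and completes the proof of Lemma~\ref{lemma2}.

\section{Third lemma} \label{sec:third}

This section is needed only for Theorem~\ref{refl}.

\begin{lemma} \label{lemma3}
Let $\cC\neq\emptyset$ be an analytic set of spaces with a separable dual (of separable reflexive spaces). Then there are $E,a,b,Y_\sigma$ satisfying {\rm (I)} and {\rm (II)} of Lemma~\ref{lemma2} such that the basis of $E$ is shrinking ($E$ is reflexive).
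\end{lemma}

By \cite[Theorem~1]{kurka2}, there is a space $W$ with a shrinking monotone basis which is isometrically universal for $\cC$, and which is reflexive in the reflexive case. Take $V,V_0,h_m,Q_m$ from Lemma~\ref{slack} and $X_\sigma$ from Lemma~\ref{param}, including its last assertion.

We use the tree spaces of \cite[Sections 3 and 4]{kurka1}, with $V$ placed on every branch. After multiplying the norm by a constant, they provide a space $E$ with a shrinking basis $(e_t)_{t\in T}$ such that:
\begin{itemize}
\item $\|P_S\|\le1$ for every subtree $S$,
\item for each $\sigma$, the mapping $h_m\mapsto e_{\sigma|m}$ extends to an isometry $i_\sigma$ of $V$ onto $P_\sigma E$,
\item $E$ is reflexive if $V$ is reflexive.
\end{itemize}
Put $c_\sigma=i_\sigma^{-1}P_\sigma$, $Y_\sigma=i_\sigma X_\sigma$ and $M=\bigcup_\sigma Y_\sigma$. For all $\sigma$ and $k$, the partial sum operator $R_k$ satisfies $c_\sigma R_k=Q_mc_\sigma$ for some $m$. Hence
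$$ a(w)=\max\Big\{\tfrac12\|w\|,\ \sup_\sigma\|c_\sigma w\|\Big\} $$
is an equivalent monotone norm. It equals $\|\cdot\|$ on every $P_\sigma E$, which gives (I). By \eqref{eqslack}, non-zero elements of $M$ have infinite support. As before, it follows that every convex subset of $M$ lies in a single $Y_\sigma$.

\begin{claim}
For every $w\notin M$, there is a monotone seminorm $p\le2\|\cdot\|$ such that $p\le a$ on $M$ and $p(w)>a(w)$.
\end{claim}

\begin{proof}
If $a(w)=\frac12\|w\|$, take $p=\|\cdot\|$. So assume that $a(w)=\sup_\sigma\|c_\sigma w\|$. We distinguish two cases.

(1) The support of $w$ contains incomparable nodes $t_1,t_2$. Let $n=\max\{|t_1|,|t_2|\}$ and
$$ p(y)=\sup_\sigma\Big(\|c_\sigma y\|+2^{-n-1}\sum_{j:\,t_j\notin\sigma}|e^*_{t_j}(y)|\Big). $$
This seminorm is monotone, and $p\le2\|\cdot\|$ because $\|e_t^*\|\le2$. Every branch misses $t_1$ or $t_2$, so $p(w)>a(w)$. Let $y=i_\tau x$ with $x\in X_\tau$. The inner sum has at most one non-zero term. If it has one, then $\sigma|n\ne\tau|n$, and $\|c_\sigma y\|\le(1-2^{-n})\|x\|$ by \eqref{eqslack}. Thus $p(y)\le\|x\|=a(y)$.

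(2) The support of $w$ is a chain. Then $w=i_\sigma v$ for some $\sigma$ and $v\in V\setminus X_\sigma$. Choose $f\in V^*$ of norm one which vanishes on $X_\sigma$ and satisfies $f(v)=2\theta\|v\|$ with $\theta>0$. The basis of $V$ is shrinking and $\tau\mapsto\|f|_{X_\tau}\|$ is continuous, so there is $n\geq1$ such that
$$ |f(Q_lx)|\le\theta\|x\|\quad\text{whenever }l\ge n,\ \tau|n=\sigma|n,\ x\in X_\tau. $$
With $\lambda=2^{-n}$, define
$$ p(y)=\sup_m\big((1-\lambda\theta)\|Q_mc_\sigma y\|+\lambda|f(Q_mc_\sigma y)|\big). $$
This is a monotone seminorm, $p\le2\|\cdot\|$, and $p(w)\ge(1+\lambda\theta)\|v\|>a(w)$. Let $y=i_\tau x$ with $x\in X_\tau$. For each $m$, we have $Q_mc_\sigma y=Q_lx$ for some $l$ with $\tau|l=\sigma|l$. If $l\ge n$, the expression under the supremum is at most $\|x\|$ by the choice of $n$. If $l<n$, it is at most $(1+\lambda)(1-2^{-n})\|x\|\le\|x\|$ by \eqref{eqslack}.
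\end{proof}

By the Lindel\"of property, there are such seminorms $p_1,p_2,\dots$ for which the open sets $\{p_j>a\}$ cover $E\setminus M$. The equivalent monotone norm $b=\sum_j2^{-j}\max\{a,p_j\}$ satisfies $b\ge a$, with equality exactly on $M$. Lemma~\ref{lemma3} is proved.

\section{Proof of main results} \label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{main} and \ref{refl}]
Take $E,a,b,Y_\sigma$ from Lemma~\ref{lemma2}, or from Lemma~\ref{lemma3} in the case of Theorem~\ref{refl}. Let $N_r$ be given by Lemma~\ref{lemma1}, and put $E_r=(E,N_r)$. The basis of $E_r$ is monotone. Since $N_r=a$ on $M$, property (I) gives (b) $\Rightarrow$ (a).

Conversely, let $r>r'$ and let $U:H\to E_r$ and $U':H\to E_{r'}$ be isometric embeddings. As $\cC$ has a non-zero member, we may assume that $\dim H\ge2$. Suppose that the closed set $U^{-1}(M)$ contains a ball. By (II), the image of this ball lies in some $Y_\sigma$. Then $UH\subset Y_\sigma$, and (b) holds. The same applies to $U'$.

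In the remaining case, both $U^{-1}(M)$ and $(U')^{-1}(M)$ are nowhere dense. Choose $x\in H$ outside both of them, and $y\in H$ linearly independent of $x$. Then
$$ N_r(Ux+\lambda Uy)=\|x+\lambda y\|=N_{r'}(U'x+\lambda U'y),\quad\lambda\in\R, $$
which contradicts Lemma~\ref{lemma1}(iii).

Finally, by Lemma~\ref{lemma1}(ii) and (II), every non-degenerate segment in the unit sphere of $E_r$ lies in some $Y_\sigma$. So $E_r$ is strictly convex if all members of $\cC$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
It is enough to verify (1)--(3) for the space $E$ from Lemma~\ref{lemma2}. Let $Y\subset E$ be a closed subspace such that all operators from $Y$ into $\ell_1$ are compact. Then $B_Y$ is a $V^*$-set, and (IV) with $\varepsilon=1/2$ provides branches such that
\begin{equation} \label{eqfin}
\|w\|\le2\sum_{i=1}^n\|P_{\sigma_i}w\|,\quad w\in Y.
\end{equation}

(1) By (III) and Theorem~\ref{three}, no space $P_\sigma E$ contains an isomorphic copy of $C([0,1])$. By Theorem~\ref{three} again, no finite direct sum of these spaces does. In view of \eqref{eqfin}, neither does $E$.

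(2) A weakly null sequence in $P_\sigma E$ approaches $Y_\sigma$ in norm by (III). So it is norm null, as $Y_\sigma$ has the Schur property. If $(w_k)$ is weakly null in $E$, then its terms form a $V^*$-set, and $\|P_\sigma w_k\|\to0$ for every $\sigma$. By (IV), $\limsup_k\|w_k\|\le\varepsilon$ for every $\varepsilon>0$.

(3) Let $Y$ be an infinite-dimensional closed subspace not containing $\ell_1$. By \eqref{eqfin}, some $P_\sigma$ is not strictly singular on $Y$. Thus it is an isomorphism on an infinite-dimensional closed subspace $Y'\subset Y$. By Rosenthal's theorem, $P_\sigma Y'$ contains a normalized weakly null sequence. Its distances to $Y_\sigma$ tend to zero by (III). By the principle of small perturbations, it has a basic subsequence equivalent to a sequence in $Y_\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
If $\mathcal{P}$ is analytic, apply Theorem~\ref{main}. Conversely, a space $Y\in\mathcal{SE}$ embeds isometrically into a separable space $E$ if and only if some $(x_n)\in E^{\N}$ satisfies \eqref{eqiso}. Such spaces $Y$ form an analytic set, and the intersection of two analytic sets is analytic.
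\end{proof}

We finish with the example showing sharpness. Let $\cC=\{\ell_1^2,\ell_2^2\}$ and let $\mathcal{H}$ consist of all other two-dimensional spaces, one from each isometry class. Then $\mathcal{H}$ has cardinality continuum, and none of its members embeds isometrically into a member of $\cC$.

Let $E$ be isometrically universal for $\cC$. Then $\dim E\ge3$, so the set of linearly independent pairs in $E$ is connected. The pairs spanning an isometric copy of $\ell_1^2$ and those spanning an isometric copy of $\ell_2^2$ form two disjoint, non-empty, relatively closed subsets. They cannot cover the whole set, and hence $E$ contains an isometric copy of a member of $\mathcal{H}$.

\end{document}
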